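\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\dive}{\operatorname{div}}

\title{A short proof of approximate cloaking for the Helmholtz equation via transformation optics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of H.-M.~Nguyen's theorems \cite{Ng12} on approximate cloaking of active devices for the Helmholtz equation in dimensions $2$ and $3$, including the resonant case in dimension $3$. The problem is reduced to one equation in the cloaked region. After a rescaling of the test functions, this equation remains invertible when the regularization parameter is set to zero. The degree of invisibility and the limit of the interior field follow. The interior field converges strongly in $H^1$, with a rate.
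\end{abstract}

\section{Introduction}

The cloaks of Greenleaf, Lassas, and Uhlmann \cite{GLU}, Pendry, Schurig, and Smith \cite{PSS}, and Leonhardt \cite{Le} come from singular changes of variables. Kohn, Shen, Vogelius, and Weinstein \cite{KSVW} obtained a regular cloak by stretching a ball of small radius $\eps$ onto the region to be hidden. For the Helmholtz equation, their cloak works uniformly in the hidden object once an absorbing layer is added \cite{KOVW, Ng10}. Without this layer the object can resonate. The main theorems of Nguyen \cite{Ng12} give the degree of invisibility and the limit of the interior field in this situation.

\medskip
The purpose of this paper is to prove these theorems more simply. The proof in \cite{Ng12} splits the scattered field into two parts and imports low frequency estimates from \cite{Ng10}. It derives an a priori bound by contradiction and weak compactness, with a further decomposition into three terms at resonance, and it is carried out once in each dimension. We replace it by a single argument with three ingredients.

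\medskip
$a)$ The Dirichlet-to-Neumann map of the sphere turns the problem into an equation for a form $b+\eps^{d-2}t_\eps$ on the cloaked region. Here $b$ is the form of the interior Neumann problem and $t_\eps$ accounts for the exterior.

\medskip
$b)$ One classical inequality between Hankel functions gives both the convergence of $t_\eps$ and the decay of the scattered field.

\medskip
$c)$ In $3d$, we divide by $\eps$ the component of the test function in the kernel of $b$. In both dimensions we then have a continuous family of invertible operators on the \emph{closed} interval $0\le\eps\le1$, so the inverses are uniformly bounded. Resonance needs no separate treatment, and the limit problem is the equation at $\eps=0$.

\medskip
We know of no earlier proof of the full theorems other than the one in \cite{Ng12}; see also the survey \cite{NV}. Convergence in the $3d$ non-resonant case, without a rate, is studied in \cite{GKLU}. For a homogeneous isotropic object in $2d$, Lassas and Zhou \cite{LZ} found the non-local limit by separation of variables. Each of our ingredients has precedents. Reductions as in $a)$ are used for high-contrast resonators by Feppon and Ammari \cite{FA}, and at nonzero Neumann eigenvalues in \cite{LS, ALLSU}. The restriction of $t_0$ to the kernel of $b$ is an analogue of the capacitance matrices in that literature. Bounds as in $b)$ are familiar in the study of transparent boundary conditions \cite{Ned, KM, GS}. The rescaling in $c)$ is a version of the Lyapunov--Schmidt, or Vishik--Lyusternik \cite{VL}, treatment of a perturbed singular operator. Finally, the proofs of \eqref{sym} and of injectivity at $\eps=0$ below use the energy argument of the uniqueness lemma in \cite{Ng12}. No result of \cite{Ng10} or \cite{Ng12} is assumed.

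\medskip
We now fix the setting. Let $d\in\{2,3\}$, $k>0$, and $0<\eps<1$. We write $B_r=\{x\in\mR^d;\ |x|<r\}$, $S=\partial B_1$, and $\eta$ for the outward unit normal on $S$. Set
\[
F_\eps(x)=\begin{cases}
x & \text{if } |x|\ge2,\\[4pt]
\dfrac{2-2\eps+|x|}{2-\eps}\,\dfrac{x}{|x|} & \text{if } \eps\le|x|<2,\\[8pt]
x/\eps & \text{if } |x|<\eps,
\end{cases}
\]
and let $F_0$ be given by the same formula with $\eps=0$, for $x\neq0$. The medium is
\[
(A_c,\Sigma_c)=\Big(\frac{DF_\eps\,DF_\eps^T}{\det DF_\eps},\frac1{\det DF_\eps}\Big)\circ F_\eps^{-1}\ \text{ in }\mR^d\setminus B_1,
\qquad (A_c,\Sigma_c)=(a,\sigma)\ \text{ in }B_1.
\]
The matrix $a$ is bounded, measurable, real, symmetric, and uniformly elliptic, and $\sigma\in L^\infty(B_1)$ satisfies $\Im\sigma\ge0$.\footnote{The positive lower bound on $\Re\sigma$ imposed in \cite{Ng12} is not needed.} Let $f\in L^2(\mR^d)$ be supported in $\overline{B_1}\cup(B_4\setminus B_3)$. The free field $u$ and the field $u_c$ in the presence of the cloak are the outgoing solutions in $H^1_{loc}(\mR^d)$ of
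\begin{align}
\Delta u+k^2u&=f\chi_{\{|x|\ge2\}},\label{equ}\\
\dive(A_c\nabla u_c)+k^2\Sigma_cu_c&=f.\label{equc}
\end{align}
A function $v$ is outgoing if $\partial_rv-ikv=o(r^{(1-d)/2})$ as $r=|x|\to\infty$. Let
\[
M=\big\{m\in H^1(B_1);\ \dive(a\nabla m)+k^2\sigma m=0\text{ in }B_1,\ \ a\nabla m\cdot\eta=0\text{ on }S\big\},
\]
and let $M^\perp$ be its orthogonal complement in $H^1(B_1)$. As in \cite{Ng12}, the uniqueness of $u_c$ is part of the setting. An element of $M\cap H^1_0(B_1)$, extended by zero, solves \eqref{equc} with $f=0$. Uniqueness therefore gives
\begin{equation}\label{uc}
M\cap H^1_0(B_1)=\{0\},
\end{equation}
and we use it only in this form (see also Remark~\ref{remUC}).

\begin{theorem}\label{thm3}
Let $d=3$ and suppose that $\int_{B_1}f\bar m=0$ for all $m\in M$. For every $K\subset\subset\mR^3\setminus\overline{B_1}$ there is a constant $C=C(k,K,a,\sigma)$ such that, for all $0<\eps<1$,
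\[
\|u_c-u\circ F_0^{-1}\|_{H^1(K)}+\|u_c-Cl_3(f)\|_{H^1(B_1)}\le C\eps\|f\|_{L^2}.
\]
\end{theorem}

The limit $Cl_3(f)$ and its analogue in $2d$ are those of \cite{Ng12}. To define them, let $W^1(\Omega)$, for $\Omega=\mR^d$ or $\mR^d\setminus\overline{B_1}$, be the space of $\psi\in L^1_{loc}(\Omega)$ such that $\nabla\psi$ and $\psi/\rho$ lie in $L^2(\Omega)$. The weight is $\rho=(1+|x|^2)^{1/2}$ if $d=3$ and $\rho=(1+|x|^2)^{1/2}\ln(2+|x|)$ if $d=2$.

\begin{definition}\label{def3}
For $f$ as in Theorem~\ref{thm3}, $Cl_3(f)=v_{\rm int}$, where $(v_{\rm ext},v_{\rm int},w)$ is the solution in $W^1(\mR^3\setminus\overline{B_1})\times H^1(B_1)\times M^\perp$ of
\begin{align}
\dive(a\nabla v_{\rm int})+k^2\sigma v_{\rm int}&=f\ \text{ in }B_1, & a\nabla v_{\rm int}\cdot\eta&=0\ \text{ on }S,\label{cl1}\\
\Delta v_{\rm ext}&=0\ \text{ in }\mR^3\setminus\overline{B_1}, & v_{\rm ext}&=v_{\rm int}-u(0)\ \text{ on }S,\label{cl2}\\
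\dive(a\nabla w)+k^2\sigma w&=0\ \text{ in }B_1, & a\nabla w\cdot\eta&=\partial_rv_{\rm ext}\ \text{ on }S.\label{cl3}
\end{align}
In the non-resonant case $M=\{0\}$, it is determined by \eqref{cl1} alone.
\end{definition}

\begin{definition}\label{def2}
For $d=2$, consider the following problem for $v\in W^1(\mR^2)$:
\begin{equation}\label{cl2d}
\begin{cases}
\Delta v=0 & \text{in }\mR^2\setminus\overline{B_1},\\
\dive(a\nabla v)+k^2\sigma v=f & \text{in }B_1,\\
\partial_rv|_{\rm ext}=a\nabla v\cdot\eta|_{\rm int} & \text{on }S.
\end{cases}
\end{equation}
The system is non-resonant if $f=0$ forces $v=0$. In that case $Cl_2(f)$ denotes the solution of \eqref{cl2d}.
\end{definition}

\begin{theorem}\label{thm2}
Let $d=2$ and suppose that the system is non-resonant. For every $K\subset\subset\mR^2\setminus\overline{B_1}$ there is a constant $C=C(k,K,a,\sigma)$ such that, for all $0<\eps<1$,
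\[
\|u_c-u\circ F_0^{-1}\|_{H^1(K)}+\|u_c-Cl_2(f)\|_{H^1(B_1)}\le\frac{C}{1+|\ln\eps|}\|f\|_{L^2}.
\]
\end{theorem}

\begin{remark}
These statements contain Theorems 1 and 2 of \cite{Ng12} (in the arXiv numbering), where the convergence in $H^1(B_1)$ is weak and has no rate. The existence of $u_c$ and the unique solvability of the systems in Definitions~\ref{def3} and~\ref{def2} come out of the proof.
\end{remark}

Section~\ref{secPre} develops the three ingredients, and Section~\ref{secProof} deduces both theorems from them.

\section{Proofs of Theorems~\ref{thm3} and~\ref{thm2}}

We assume the hypotheses of Theorem~\ref{thm3} if $d=3$ and those of Theorem~\ref{thm2} if $d=2$. For $0<\eps\le1$, put
\[
\delta=\eps\ \text{ if }d=3,\qquad \delta=(1+|\ln\eps|)^{-1}\ \text{ if }d=2,
\]
so that $\eps\le\delta$. Constants $C$ never depend on $\eps$, on $f$, or on the index $n$ below. Let $X=H^1(B_1)$. We identify a bounded sesquilinear form on $X$ with an operator from $X$ to its antidual $X^*$. Unmarked norms are those of operators or of $X^*$.

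\subsection{Preliminaries}\label{secPre}

Let $H_\nu$ be the Hankel function of the first kind. We use the following classical formulas \cite{Wa}, valid for real $\nu$ and $s>0$:
\begin{gather}
H_\nu'(s)=H_{\nu-1}(s)-\frac\nu sH_\nu(s),\qquad \Im\big(H_\nu'(s)\overline{H_\nu(s)}\big)=\frac2{\pi s},\label{rec}\\
|H_\nu(s)|^2=\frac8{\pi^2}\int_0^\infty K_0(2s\sinh t)\cosh(2\nu t)\,dt,\label{nich}\\
H_0(s)\sim\frac{2i}\pi\ln s\quad\text{and}\quad sH_0'(s)\to\frac{2i}\pi\quad\text{as }s\to0.\label{small}
\end{gather}
Formula \eqref{nich} is Nicholson's integral \cite[\S13.73]{Wa}; an elementary proof is in \cite{Wi}. Since the Macdonald function $K_0$ is positive, it shows that $|H_\nu(s)|$ is positive and increases with $|\nu|$. For integers $n\ge0$, define
\[
h_n(s)=s^{1-d/2}H_{n+d/2-1}(s),\qquad \lambda_n(s)=-\frac{s\,h_n'(s)}{h_n(s)},\qquad \lambda_n(0)=n+d-2.
\]

\begin{lemma}\label{lemH}
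Let $n\ge0$, $0<\eps\le1$, and $0<r_0<r_1$. Then
\begin{enumerate}
\item[$i)$] $\Im\lambda_n(k\eps)<0$ and $|\lambda_n(k\eps)-\lambda_n(0)|\le C\delta$, with $C=C(k)$;
\item[$ii)$] $|h_n(kr)|\le C\delta\,|h_n(k\eps)|$ for $\max\{\eps,r_0\}\le r\le r_1$, with $C=C(k,r_0,r_1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\nu=n+d/2-1$. By \eqref{rec},
\[
\Im\lambda_n(s)=-\frac{2}{\pi|H_\nu(s)|^2}<0,\qquad \lambda_n(s)-\lambda_n(0)=-s\,\frac{H_{\nu-1}(s)}{H_\nu(s)}.
\]
Suppose that $(d,n)\ne(2,0)$. Then $\nu\ge1/2$, so $|\nu-1|\le\nu$ and $|H_{\nu-1}|\le|H_\nu|$. Hence $|\lambda_n(s)-\lambda_n(0)|\le s$, which gives $i)$. Since $\lambda_n(0)\ge1$, it also gives
\[
\frac{d}{ds}\ln|h_n(s)|=-\frac{\Re\lambda_n(s)}s\le1-\frac1s.
\]
Integrating from $k\eps$ to $kr$, we get $|h_n(kr)|\le e^{kr}(\eps/r)|h_n(k\eps)|$, and $ii)$ follows.

If $(d,n)=(2,0)$, then $h_0=H_0$ and $\lambda_0(0)=0$. By \eqref{small} and since $H_0$ does not vanish, $|H_0(k\eps)|^{-1}\le C\delta$ and $|k\eps H_0'(k\eps)|\le C$ for $0<\eps\le1$. Both estimates follow.
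\end{proof}

We recall separation of variables outside a ball (see e.g.\ \cite[Chapter 2]{Ned} and \cite{GS}). Let $\Pi_n$ be the orthogonal projection of $L^2(S)$ onto the spherical harmonics of degree $n$. Then $\|\psi\|^2_{H^{1/2}(S)}$ is comparable to $\sum_n(1+n)\|\Pi_n\psi\|^2_{L^2(S)}$. For $\psi\in H^{1/2}(S)$, the unique outgoing solution of $\Delta v+k^2v=0$ in $\{|x|>\eps\}$ with $v(\eps\,\cdot)=\psi$ on $S$ is
\begin{equation}\label{series}
v(r\theta)=\sum_{n\ge0}\frac{h_n(kr)}{h_n(k\eps)}\,\Pi_n\psi(\theta),\qquad r\ge\eps,\ \theta\in S.
\end{equation}
The unique harmonic function in $W^1(\mR^d\setminus\overline{B_1})$ with trace $\psi$ is $E\psi=\sum_nr^{-\lambda_n(0)}\Pi_n\psi$. The normal derivatives, in $H^{-1/2}(S)$, are computed term by term. Thus, with
\[
t_\eps(\psi,\phi)=\sum_{n\ge0}\lambda_n(k\eps)\int_S\Pi_n\psi\,\overline{\Pi_n\phi},\qquad 0\le\eps\le1,
\]
and with duality pairings written as integrals,
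\begin{equation}\label{dtn}
\int_S\eps\,(\partial_rv)(\eps\,\cdot)\,\bar\phi=-t_\eps(\psi,\phi),\qquad \int_S\partial_r(E\psi)\,\bar\phi=-t_0(\psi,\phi).
\end{equation}
We regard $t_\eps$ as a form on $X$ by taking traces. The form $t_0$ is bounded and nonnegative, and Lemma~\ref{lemH} gives
\begin{equation}\label{tdiff}
|(t_\eps-t_0)(\psi,\phi)|\le C\delta\,\|\psi\|_{L^2(S)}\|\phi\|_{L^2(S)}.
\end{equation}
Moreover, $\eps\mapsto t_\eps$ is norm continuous on $[0,1]$. Indeed,
\[
\|t_\eps-t_{\eps'}\|\le C\sup_{n\ge0}\frac{|\lambda_n(k\eps)-\lambda_n(k\eps')|}{1+n},
\]
where the numerators are uniformly bounded and each of them tends to $0$ as $\eps'\to\eps$.

\medskip
We next reduce the problem to $B_1$. For $U,\phi\in X$ and $0\le\eps\le1$, set $p_\eps(x)=u(\eps x)$ and
\[
b(U,\phi)=\int_{B_1}\big(a\nabla U\cdot\nabla\bar\phi-k^2\sigma U\bar\phi\big),\qquad
g_\eps(\phi)=t_\eps(p_\eps,\phi)+\int_S\partial_rp_\eps\,\bar\phi.
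\]
The source in \eqref{equ} vanishes in $B_3$, so convolution with the fundamental solution gives
\begin{equation}\label{usmooth}
\|u\|_{C^2(\overline{B_2})}\le C\|f\|_{L^2}.
\end{equation}
Hence $\|p_\eps-p_0\|_{C^1(\overline{B_1})}\le C\eps\|f\|_{L^2}$, where $p_0$ is the constant $u(0)$. By \eqref{tdiff},
\begin{equation}\label{gdiff}
g_0=t_0(u(0),\cdot),\qquad \|g_0\|\le C\|f\|_{L^2},\qquad \|g_\eps-g_0\|\le C\delta\|f\|_{L^2}.
\end{equation}

\begin{lemma}\label{lemR}
Let $0<\eps<1$. A function $u_c$ is an outgoing solution of \eqref{equc} if and only if $U=u_c|_{B_1}$ belongs to $X$ and satisfies
\begin{equation}\label{red}
b(U,\phi)+\eps^{d-2}t_\eps(U,\phi)=-\int_{B_1}f\bar\phi+\eps^{d-2}g_\eps(\phi)\qquad\forall\,\phi\in X,
\end{equation}
and $v=u_c\circ F_\eps-u$ is given in $\{|x|>\eps\}$ by \eqref{series} with $\psi=(U-p_\eps)|_S$.
\end{lemma}

\begin{proof}
The traces of $u_c$ from the two sides of $S$ agree exactly when $v(\eps\,\cdot)=U-p_\eps$ on $S$. Test \eqref{equc} with $\varphi\circ F_\eps^{-1}$, where $\varphi\in H^1(\mR^d)$ has compact support, and change variables outside $B_1$. With $\phi=\varphi(\eps\,\cdot)|_{B_1}$, the equation becomes
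\[
b(U,\phi)+\int_{|x|>\eps}\big(\nabla(u+v)\cdot\nabla\bar\varphi-k^2(u+v)\bar\varphi\big)=-\int_{B_1}f\bar\phi-\int_{|x|>2}f\bar\varphi.
\]
By \eqref{equ} and Green's formula, this holds for all $\varphi$ if and only if $\Delta v+k^2v=0$ in $\{|x|>\eps\}$ and
\[
b(U,\phi)=-\int_{B_1}f\bar\phi+\eps^{d-2}\int_S\big(\partial_rp_\eps+\eps\,(\partial_rv)(\eps\,\cdot)\big)\bar\phi\qquad\forall\,\phi\in X.
\]
Since $u_c$ is outgoing exactly when $v$ is, we conclude by \eqref{series} and \eqref{dtn}.
\end{proof}

The form $b$ is coercive up to a compact form. It is therefore Fredholm, and its kernel $M$ has finite dimension. If $b(m,m)=0$, the imaginary part gives $(\Im\sigma)m=0$, and then $b(\phi,m)=\overline{b(m,\phi)}$ for all $\phi$. Consequently,
\begin{equation}\label{sym}
M=\{m\in X;\ b(m,\cdot)=0\}=\{m\in X;\ b(\cdot,m)=0\}.
\end{equation}

We come to the rescaling. Let $P$ be the orthogonal projection of $X$ onto $M$. For $0\le\eps\le1$, define
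\[
Q_\eps=P+\eps(I-P)\ \text{ if }d=3,\qquad Q_\eps=I\ \text{ if }d=2,
\]
and
\[
L_\eps(U,\phi)=b(U,\phi)+t_\eps(U,Q_\eps\phi),\qquad \ell_\eps(\phi)=-\int_{B_1}f\bar\phi+g_\eps(Q_\eps\phi).
\]
We claim that, for $0<\eps\le1$, equation \eqref{red} is equivalent to
\begin{equation}\label{main}
L_\eps U=\ell_\eps.
\end{equation}
For $d=2$ the two equations are the same. For $d=3$, replace $\phi$ in \eqref{red} by
\[
\eps^{-1}Q_\eps\phi=\phi+(\eps^{-1}-1)P\phi.
\]
This substitution is a bijection of $X$. It leaves $b(U,\phi)$ unchanged by \eqref{sym}, and $\int_{B_1}f\bar\phi$ unchanged by the hypothesis on $f$. The result is \eqref{main}.

\begin{lemma}\label{lemL}
The operator $L_\eps:X\to X^*$ is invertible for every $0\le\eps\le1$, and $\|L_\eps^{-1}\|\le C$.
\end{lemma}

\begin{proof}
The family $L_\eps$ is norm continuous on the compact interval $[0,1]$, and inversion is continuous. It thus suffices to show that each $L_\eps$ is invertible. With the convention $\eps^0=1$,
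\[
L_\eps=\big(b+\eps^{d-2}t_0\big)+(1-\eps^{d-2})\,t_0(\cdot,P\,\cdot)+(t_\eps-t_0)(\cdot,Q_\eps\,\cdot).
\]
The first term is coercive up to a compact form, because $t_0\ge0$. The second has finite rank. The third is compact, by \eqref{tdiff} and the compactness of the trace $X\to L^2(S)$. By the Fredholm alternative, we need only prove that $L_\eps U=0$ implies $U=0$.

\medskip
\noindent\underline{Case 1:} $\eps>0$. By the equivalence above, $b(U,\cdot)+\eps^{d-2}t_\eps(U,\cdot)=0$. Test with $U$ and take the imaginary part. Since $\Im b(U,U)\le0$ and $\Im\lambda_n(k\eps)<0$ for all $n$, we get $U|_S=0$. Then $b(U,\cdot)=0$, and $U=0$ by \eqref{uc}.

\medskip
\noindent\underline{Case 2:} $\eps=0$ and $d=3$. The equation is $b(U,\phi)+t_0(U,P\phi)=0$. Taking $\phi\in M$ and using \eqref{sym}, we see that $t_0(U,\cdot)$ vanishes on $M$. The equation then reduces to $b(U,\cdot)=0$. So $U\in M$, and therefore $t_0(U,U)=0$. As $\lambda_n(0)\ge1$, this gives $U|_S=0$, and $U=0$ by \eqref{uc}.

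\medskip
\noindent\underline{Case 3:} $\eps=0$ and $d=2$. Here $L_0=b+t_0$. By \eqref{dtn}, the extension of $U$ by $E(U|_S)$ solves \eqref{cl2d} with $f=0$. It vanishes because the system is non-resonant.
\end{proof}

\subsection{Proof of the theorems}\label{secProof}

For $0\le\eps\le1$, let $U_\eps=L_\eps^{-1}\ell_\eps$. Lemma~\ref{lemL} and \eqref{gdiff} give $\|U_\eps\|_X\le C\|f\|_{L^2}$. For $0<\eps<1$, Lemma~\ref{lemR} shows that $u_c$ exists and equals $U_\eps$ in $B_1$.

\medskip
\noindent\underline{Step 1:} The estimate in $B_1$. From \eqref{tdiff}, \eqref{gdiff}, and $\|Q_\eps-Q_0\|\le\eps$, we have $\|L_\eps-L_0\|\le C\delta$ and $\|\ell_\eps-\ell_0\|\le C\delta\|f\|_{L^2}$. Hence
\[
\|U_\eps-U_0\|_X=\big\|L_\eps^{-1}\big(\ell_\eps-\ell_0-(L_\eps-L_0)U_0\big)\big\|_X\le C\delta\|f\|_{L^2}.
\]

\medskip
\noindent\underline{Step 2:} Identification of $U_0$. This function is the unique solution $U\in X$ of
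\begin{equation}\label{limit}
b(U,\phi)+t_0\big(U-u(0),Q_0\phi\big)=-\int_{B_1}f\bar\phi\qquad\forall\,\phi\in X.
\end{equation}
If $d=2$, then $Q_0=I$, and the constant $u(0)$ drops out because $\lambda_0(0)=0$. By \eqref{dtn}, equation \eqref{limit} says exactly that the extension of $U$ by $E(U|_S)$ solves \eqref{cl2d}. So $Cl_2(f)$ is well defined and equals $U_0$ in $B_1$.

If $d=3$, then $Q_0=P$. Testing first with $\phi\in M$, we see that \eqref{limit} is equivalent to the two conditions
\begin{equation}\label{limit3}
b(U,\phi)=-\int_{B_1}f\bar\phi\quad\forall\,\phi\in X,\qquad t_0\big(U-u(0),m\big)=0\quad\forall\,m\in M.
\end{equation}
The first is \eqref{cl1} for $v_{\rm int}=U$. Problem \eqref{cl2} means that $v_{\rm ext}=E(U|_S-u(0))$, and then \eqref{cl3} reads $b(w,\cdot)=-t_0(U-u(0),\cdot)$. By the Fredholm alternative and \eqref{sym}, this equation has a solution $w\in M^\perp$, necessarily unique, exactly when the second condition in \eqref{limit3} holds. So \eqref{cl1}--\eqref{cl3} has a unique solution, and $Cl_3(f)=U_0$.

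\medskip
\noindent\underline{Step 3:} The estimate in $K$. We may take $K=\{1+\tau<|y|<R\}$ with $0<\tau<1$ and $R>2$. With $v$ as in Lemma~\ref{lemR},
\begin{equation}\label{split}
u_c-u\circ F_0^{-1}=v\circ F_\eps^{-1}+\big(u\circ F_\eps^{-1}-u\circ F_0^{-1}\big)\quad\text{in }K.
\end{equation}
For $0\le\eps<1$, we have $F_\eps^{-1}(y)=y$ if $|y|\ge2$, and
\[
F_\eps^{-1}(y)=\big(\eps+(2-\eps)(|y|-1)\big)\frac y{|y|}\quad\text{if }1<|y|\le2.
\]
Thus $\|F_\eps^{-1}-F_0^{-1}\|_{W^{1,\infty}(K)}\le C\eps$. The last term of \eqref{split} vanishes for $|y|\ge2$, so by \eqref{usmooth} its norm in $H^1(K)$ is at most $C\eps\|f\|_{L^2}$.

The map $F_\eps^{-1}$ sends $K$ into $\{\eps+\tau<|x|<R\}$, and the singular values of its derivative lie in $[\tau/2,2]$ on $K$. We change variables and apply Caccioppoli's inequality for $\Delta v+k^2v=0$. We then use Parseval's identity in \eqref{series} and Lemma~\ref{lemH}~$ii)$ with $r_0=\tau/2$ and $r_1=R+1$. This gives
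\begin{align*}
\|v\circ F_\eps^{-1}\|_{H^1(K)}&\le C\|v\|_{H^1(\{\eps+\tau<|x|<R\})}\le C\|v\|_{L^2(\{\eps+\tau/2<|x|<R+1\})}\\
&\le C\delta\,\|U_\eps-p_\eps\|_{L^2(S)}\le C\delta\|f\|_{L^2}.
\end{align*}
Theorems~\ref{thm3} and~\ref{thm2} are proved. \qed

\begin{remark}
Conditions \eqref{limit3} describe the resonant limit without the auxiliary function $w$. Among the solutions $U$ of the Neumann problem \eqref{cl1}, the function $Cl_3(f)$ minimizes $t_0(U-u(0),U-u(0))$, which is the Dirichlet energy of the exterior harmonic extension of $U|_S-u(0)$.
\end{remark}

\begin{remark}\label{remUC}
Condition \eqref{uc} follows from non-resonance if $d=2$, and from unique continuation if $a$ is Lipschitz. If it fails for $d=3$, then $u_c$ and $Cl_3(f)$ are defined only modulo $M_0=M\cap H^1_0(B_1)$. The form $L_\eps$ vanishes when either argument lies in $M_0$, and $\ell_\eps$ vanishes on $M_0$. The same proof therefore applies in $X/M_0$. The estimate in $K$ is unchanged, and the estimate in $B_1$ holds modulo $M_0$.
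\end{remark}

\end{document}
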